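\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\apmd}{\operatorname{ap\,md}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Area minimizers in homotopy classes via the universal cover]{Area minimizing surfaces in homotopy classes via the universal cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q05 (53A10, 53C23)}

\begin{abstract}
Soultanis and Wenger solved the Plateau--Douglas problem in relative $1$--homotopy classes for proper geodesic spaces with a local quadratic isoperimetric inequality. We give a simpler proof of their theorem, including the regularity of minimizers and the case of closed surfaces. The $1$--homotopy class of a Sobolev map is read off from its lift to the universal cover, which reduces the stability of the class to Rellich's theorem. A single surgery, along closed curves, then excludes every degeneration of a minimizing sequence.
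\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The Plateau--Douglas problem asks for a surface of least area with given boundary and given topological type. After early work of Douglas \cite{Dou39} and Courant \cite{Cou40}, it was solved by Jost \cite{Jos85} and Tomi--Tromba \cite{TT88}. In a Riemannian manifold one can prescribe homotopical data as well. Lemaire \cite{Lem82} fixed the relative homotopy class in targets with trivial $\pi_2$, and Jost \cite{Jos85} fixed the action on fundamental groups. Closed surfaces were treated by Schoen--Yau \cite{SY79} and Sacks--Uhlenbeck \cite{SU82}.

In metric spaces, area minimizing discs were obtained by Lytchak--Wenger \cite{LW17}, and surfaces of higher topological type by Fitzi--Wenger \cite{FW21}. The following condition is central to this theory.

\begin{defn}
A complete metric space $X$ has a \emph{local quadratic isoperimetric inequality} if, for some constants $C,l_0>0$, each closed Lipschitz curve $c$ with $\ell(c)\le l_0$ is the trace of some $w\in W^{1,2}(\D,X)$ of area at most $C\ell(c)^2$.
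\end{defn}

Soultanis and Wenger \cite{SW22} joined the two lines of work. Following White \cite{Whi88}, they attached to a Sobolev map the homotopy class of its restriction to a generic $1$--skeleton, and they minimized area within such a class. Their method was taken up by Meier--Vikman--Wenger \cite{MVW25} in the study of harmonic spheres. The purpose of this article is to prove the main theorem of \cite{SW22} in a simpler way.

\subsection{Relative $1$--homotopy classes and lifts}\label{sec:intro-classes}
Throughout, $X$ is a proper geodesic space with a local quadratic isoperimetric inequality, and $\Gamma\subset X$ is a union of $k$ disjoint rectifiable Jordan curves. We let $M$ be a smooth compact oriented surface with $k$ boundary components. The case $k=0$ is allowed, and in that case $X$ is assumed to be compact. We write $[\Gamma]$ for the set of uniform limits of homeomorphisms $\partial M\to\Gamma$, and $\Lambda(M,\Gamma,X)$ for the set of $u\in W^{1,2}(M,X)$ whose trace is represented by an element of $[\Gamma]$. A homotopy is \emph{relative to $\Gamma$} if its boundary values lie in $[\Gamma]$ at all times.

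We recall the definition from \cite{SW22}. Fix a $C^1$--triangulation of $M$, with $1$--skeleton $M^1$. Fix also a smooth family $(\Phi_\xi)_{\xi\in\R^m}$ of diffeomorphisms of $M$ with $\Phi_0=\mathrm{id}$, such that the derivative of $\xi\mapsto\Phi_\xi(z)$ at $0$ has image $T_zM$ for interior points $z$ and $T_z\partial M$ for boundary points $z$. Let $u\in\Lambda(M,\Gamma,X)$, and let $\varphi\colon M\to X$ be continuous with $\varphi|_{\partial M}\in[\Gamma]$. Then $u$ is \emph{$1$--homotopic to $\varphi$ relative to $\Gamma$}, written $u\sim_1\varphi$, if for almost every small $\xi$ the map $u\circ\Phi_\xi|_{M^1}$ has a continuous representative which is homotopic to $\varphi|_{M^1}$ relative to $\Gamma$. On $\partial M$ the trace of $u$ is used here.

We shall work with another description. The space $X$ has a universal cover $\wt X$, and for connected $M$ every Sobolev or continuous map $u\colon M\to X$ lifts to a map $\tilde u\colon\wt M\to\wt X$. The lift is equivariant under a homomorphism $\theta\colon\pi_1(M)\to\pi_1(X)$. If the boundary values of $u$ lie in $\Gamma$, then $\tilde u$ sends each component $C$ of $\partial\wt M$ into one component $b(C)$ of the preimage of $\Gamma$. We call the pair $(\theta,b)$, up to the choice of the lift, the \emph{type} of $u$.

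\begin{thm}\label{thm:type}
Let $u$ and $\varphi$ be as above.
\begin{enumerate}
\item[(i)] We have $u\sim_1\varphi$ if and only if $u$ and $\varphi$ induce the same orientation on $\Gamma$ and have the same type on each component of $M$.
\item[(ii)] Let $M$ be connected, and let $v_n\in W^{1,2}(M,X)$ have bounded energies and traces with values in $\Gamma$. If $v_n\to v$ in $L^2$, then $v_n$ has the type of $v$ for all large $n$.
\end{enumerate}
\end{thm}

\subsection{The homotopic Plateau--Douglas problem}
Put
\[
a(M,\varphi,X)=\inf\{\Area(u): u\in\Lambda(M,\Gamma,X),\ u\sim_1\varphi\}.
\]
Cut $M$ along a smooth simple non-contractible closed curve $\alpha$ in its interior, and cap the two new boundary circles with discs. This gives a possibly disconnected surface $M^*$. If $\varphi^*\colon M^*\to X$ is continuous and equals $\varphi$ on $M\setminus\alpha$, then $(M^*,\varphi^*)$ is called a \emph{primary reduction} of $(M,\varphi)$. Let $a^*(M,\varphi,X)$ be the infimum of $a(M^*,\varphi^*,X)$ over all primary reductions. The infimum of the empty set is $\infty$.

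The result we prove is \cite[Theorem 1.3]{SW22} for $k\ge1$ and \cite[Theorem 6.4]{SW22} for $k=0$.

\begin{thm}[Soultanis--Wenger]\label{thm:main}
Let $M$ be connected, and let $\varphi\colon M\to X$ be continuous with $\varphi|_{\partial M}\in[\Gamma]$. Assume the homotopic Douglas condition
\begin{equation}\label{eq:douglas}
a(M,\varphi,X)<a^*(M,\varphi,X).
\end{equation}
\begin{enumerate}
\item[(i)] The infimum $a(M,\varphi,X)$ is attained by a map $u\sim_1\varphi$ in $\Lambda(M,\Gamma,X)$ which is infinitesimally isotropic for some Riemannian metric $g$ on $M$. One can take $g$ of constant curvature $-1$, $0$ or $1$ with geodesic boundary.
\item[(ii)] Every map $u$ as in {\rm(i)} has a representative $\bar u$ which is continuous on $M$ and locally H\"older continuous in the interior.
\item[(iii)] If $\pi_2(X)=0$, then $\bar u$ and $\varphi$ are homotopic relative to $\Gamma$.
\end{enumerate}
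\end{thm}

\subsection{Outline}
The proof differs from that of \cite{SW22} in two ways.

First, the type involves no auxiliary choices, and its stability follows by applying Rellich's theorem to the lifts. This is the content of Sections~\ref{sec:lifts} and~\ref{sec:type}. It replaces the homotopies between generic skeleta, the Riesz potential estimate, the approximation by continuous maps and the independence proofs in \cite[Sections 3 and 4]{SW22}. Triangulations appear only in the comparison of the two definitions and in the proof of Theorem~\ref{thm:main}(iii).

Second, in Section~\ref{sec:douglas} we show that one may work with maps which are Lipschitz near $\partial M$. An arc between boundary points can then be closed up to an interior loop. One surgery thus replaces the three needed in \cite{FW21,SW22} for short closed geodesics, for short arcs and for the equicontinuity of traces. Section~\ref{sec:solution} concludes by the direct method, for all topological types at once.

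No result of \cite{SW22} is used, nor any existence theorem of \cite{FW21}. Besides basic Sobolev theory, we quote the filling and regularity theorems of \cite{LW16}, Morrey's lemma in the form of \cite{FW20}, Mumford's theorem and the collar lemma. The proof in \cite{SW22} rests on these as well.

Several ideas come from earlier work. Controlling the action on $\pi_1$ through discreteness goes back to \cite{SY79,SU82}. Liftings of Sobolev maps are well studied for manifold targets \cite{BBM00,BC07}. Soultanis \cite{Sou15} used lifts to a covering of $X\times X$ to minimize energy in homotopy classes for aspherical metric targets. Lemma~\ref{lem:collar} is a variant, with control of the energy, of the boundary reparametrization in \cite[Lemma 4.8]{LW18}. The scheme of surgery and compactness is that of \cite{Cou40,Jos85,FW21}, and we pass between mapping classes and minimize in two steps as in \cite{SW22}.

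\section{Preliminaries}

\subsection{Sobolev maps}
Let $N$ be a smooth surface with a Riemannian metric $g$, and let $Y$ be a proper metric space. A measurable map $u\colon N\to Y$ lies in $W^{1,2}(N,Y)$ if the functions $d(y,u)$, $y\in Y$, lie in $W^{1,2}(N)$ and their gradients have a common majorant in $L^2$. The space $W^{1,2}_\loc$ is defined by asking this near each point of $N$, boundary points included. Such a map has a trace $\tr u$ and, almost everywhere, an approximate metric derivative $\apmd u_z$, which is a seminorm on $T_zN$. Its energy and area are
\[
E(u,g)=\int_N\max_{|v|_g=1}\apmd u_z(v)^2\,dz,\qquad \Area(u)=\int_N\mathbf J(\apmd u_z)\,dz.
\]
Here $\mathbf J(s)$ is the Hausdorff $2$--measure of a unit square with respect to $s$ if $s$ is a norm, and is zero otherwise. We have $\Area(u)\le E(u,g)$. The energy is conformally invariant, and the area does not depend on $g$. The map $u$ is \emph{infinitesimally isotropic} if almost every $\apmd u_z$ is either zero or a norm whose unit ball has a round disc as its largest inscribed ellipse.

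We use the following standard facts; see \cite[Sections 1.12 and 1.13]{KS93}, \cite[Chapters 7 and 8]{HKST15} and \cite[Sections 3--5]{LW17}.

\begin{enumerate}
\item[(S1)] Each $u\in W^{1,2}_\loc(N,Y)$ has a representative with an \emph{upper gradient} $\rho\in L^2_\loc$. This means that $\ell(u\circ\beta)\le\int_\beta\rho$ for all rectifiable curves $\beta$. On the boundary of a Lipschitz subdomain this representative agrees almost everywhere with the trace.
\item[(S2)] Sobolev maps on adjacent Lipschitz domains with matching traces glue to a Sobolev map. Replacing $u$ on a Lipschitz subdomain by a map with the same trace gives a Sobolev map and does not change the trace on $\partial N$. (If the subdomain touches $\partial N$, glue in the double of $N$.)
\item[(S3)] Let $N$ be compact and connected, and let $(u_n)$ have bounded energy. Suppose that $(u_n)$ is bounded in $L^2$ on some non-empty open set, or that $\partial N\neq\emptyset$ and the traces are uniformly bounded. Then a subsequence converges in $L^2$ to a Sobolev map. Along it the traces converge in $L^2$, and energy and area are lower semicontinuous.
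\item[(S4)] For a coordinate disc $B\subset N$ there is a constant $C_B$ such that every $u$ satisfies $\int_Bd^2(y,u)\le C_B\,E(u|_B,g)$ for some $y\in Y$.
\end{enumerate}

\subsection{Fillings, regularity and isotropy}
The constants $C$ and $l_0$ of the next theorem are fixed from now on.

\begin{thm}[{\cite[Theorem 1.5 and Lemma 2.6]{LW16}}]\label{thm:fill}
There are $C,l_0>0$ such that every $c\in W^{1,2}(S^1,X)$ with $\ell(c)\le l_0$ extends to a continuous Sobolev map $w\colon\overline\D\to X$ with
\[
\diam w(\overline\D)\le C\ell(c),\qquad \Area(w)\le C\ell(c)^2,\qquad E(w)\le C\int_{S^1}|c'|^2.
\]
\end{thm}

Indeed, for $c$ of constant speed the cited theorem gives a filling with $W^{1,p}$--seminorm at most a multiple of $\ell(c)$, for some $p>2$, and the estimates follow from the inequalities of Morrey and H\"older. The cited lemma joins a general $c$ to its constant speed parametrization by linear interpolation of the parameter. This annulus lies in the image of $c$, has zero area, and has energy at most a multiple of $\int|c'|^2$.

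\begin{thm}[{\cite[Theorem 1.3]{LW16}}]\label{thm:reg}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, and let $u\in W^{1,2}(\Omega,X)$ have continuous trace. Suppose there is $Q$ such that $E(u|_{\Omega'})\le Q\,E(w)$ for all Lipschitz domains $\Omega'\subset\Omega$ and all $w\in W^{1,2}(\Omega',X)$ with $\tr w=\tr(u|_{\Omega'})$. Then $u$ has a representative which is continuous on $\overline\Omega$ and locally H\"older continuous in $\Omega$.
\end{thm}

\begin{thm}[{\cite[Proposition 1.1, Theorem 1.2, Corollary 1.3 and (5.2)]{FW20}}]\label{thm:morrey}
Let $M$ be connected and $u\in W^{1,2}(M,X)$.
\begin{enumerate}
\item[(i)] Some Riemannian metric $g$ satisfies $E(u,g)\le\frac4\pi\Area(u)+1$.
\item[(ii)] If $g$ minimizes $E(u,\cdot)$, then $u$ is infinitesimally isotropic for $g$.
\item[(iii)] If $u$ is infinitesimally isotropic for $g$, then $E(u|_\Omega,g)\le\frac4\pi\Area(u|_\Omega)$ for all open $\Omega\subset M$.
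\end{enumerate}
\end{thm}

\subsection{Loops, crosscuts and bands}
A \emph{loop} in $M$ will mean a smooth simple closed curve in the interior. A \emph{crosscut} is a smooth embedded arc which meets $\partial M$ exactly in its endpoints, and transversally. A loop is \emph{essential} if it is not contractible. A crosscut is \emph{essential} if it cannot be deformed into $\partial M$ with fixed endpoints. A loop or crosscut $\beta$ is \emph{regular} for $u\in W^{1,2}(M,X)$ if the trace of $u$ on $\beta$ is a curve of class $W^{1,2}$. We denote this curve by $u|_\beta$.

A \emph{band of length $T$} in $(M,g)$ is a conformal embedding of $(\R/\Z)\times[0,T]$ or of $[0,1]\times[0,T]$ whose cross-sections at the heights $t\in(0,T)$ are loops or crosscuts, respectively. By Fubini's theorem and the Cauchy--Schwarz inequality, each such band has a cross-section $\beta$ which is regular for $u$ and satisfies
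\begin{equation}\label{eq:length-area}
\ell(u|_\beta)^2\le E(u,g)/T.
\end{equation}

The classical description of degenerating conformal structures can be put as follows.

\begin{lem}\label{lem:mumford}
Let $(g_n)$ be Riemannian metrics on a connected $M$. Along a subsequence, one of the following holds.
\begin{enumerate}
\item[(a)] There are diffeomorphisms $\psi_n$ of $M$ and positive functions $\lambda_n$ such that $\lambda_n\psi_n^*g_n$ converges smoothly to a Riemannian metric.
\item[(b)] $(M,g_n)$ contains a band with essential cross-sections, whose length tends to $\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
By uniformization we may assume that each $g_n$ has constant curvature and geodesic boundary. The disc and the sphere have only one conformal structure up to diffeomorphism, so (a) holds for them. An annulus is conformal to $(\R/\Z)\times[0,L_n]$. Here (a) holds if $L_n$ converges in $(0,\infty)$, and (b) holds with loops if $L_n\to\infty$ and with crosscuts if $L_n\to0$. A torus is conformal to $\mathbb C/(\Z+\tau_n\Z)$ with $|\operatorname{Re}\tau_n|\le\frac12$ and $|\tau_n|\ge1$. Here (a) holds if $\tau_n$ converges, and (b) holds if $\operatorname{Im}\tau_n\to\infty$.

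In all other cases we take $g_n$ hyperbolic. If the lengths of essential loops and crosscuts have a uniform positive lower bound, then (a) is Mumford's theorem \cite[Theorem 4.4.1]{DHT10}. Otherwise the collar lemma \cite[Theorem 4.1.1]{Bus92} gives (b). When $\partial M\ne\emptyset$, both are applied to the double of $M$; see \cite[Proposition 3.2 and Theorem 3.3]{FW21}.
\end{proof}

\section{Lifts to the universal cover}\label{sec:lifts}

Put $r_0=l_0/3$. The first lemma is known, compare \cite{LWY20}.

\begin{lem}\label{lem:small}
Every closed curve $c\colon S^1\to X$ of diameter at most $r_0$ is contractible.
\end{lem}

\begin{proof}
Divide $S^1$ into three equal arcs and bisect these repeatedly. The chords of all the resulting arcs cut $\D$ into triangles. Map the chord with endpoints $z,z'$ to a geodesic from $c(z)$ to $c(z')$, and fill each triangle by Theorem~\ref{thm:fill}. As the triangles shrink, the diameters of their images tend to zero. So we obtain a continuous extension of $c$ to $\overline\D$.
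\end{proof}

Hence $X$ has a universal cover $\pi\colon\wt X\to X$. With the lifted length metric, $\wt X$ is complete and locally compact, and therefore proper and geodesic. The deck group $G\cong\pi_1(X)$ is countable and acts by isometries. A geodesic from $y$ to $\sigma y$, with $\sigma\ne1$, projects to a non-contractible closed curve. Thus
\begin{equation}\label{eq:discrete}
d(y,\sigma y)>r_0\qquad\text{for all }y\in\wt X\text{ and }\sigma\in G\setminus\{1\}.
\end{equation}
In particular $\pi$ is isometric on sets of diameter at most $r_0/2$.

The components of $\wt\Gamma=\pi^{-1}(\Gamma)$ are \emph{uniformly separated}, that is, their mutual distances have a positive lower bound. Indeed, if $y,y'\in\wt\Gamma$ are sufficiently close, then $\pi(y)$ and $\pi(y')$ are joined by a subarc of $\Gamma$ shorter than $r_0/2$. By \eqref{eq:discrete}, the lift of this arc starting at $y$ ends at $y'$.

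Let $N$ be a connected surface, not necessarily compact, with universal cover $p\colon\wt N\to N$ and deck group $\pi_1(N)$. A \emph{lift} of $u\in W^{1,2}_\loc(N,X)$ is a map $\tilde u\in W^{1,2}_\loc(\wt N,\wt X)$ with $\pi\circ\tilde u=u\circ p$. Since $\pi$ is a local isometry, $\tilde u$ and $u\circ p$ have the same approximate metric derivative almost everywhere.

\begin{prop}\label{prop:lift}
Every $u\in W^{1,2}_\loc(N,X)$ has a lift $\tilde u$, unique up to composition with an element of $G$. If $\tr u$ has values in $\Gamma$, then $\tr\tilde u$ maps each component of $\partial\wt N$ into one component of $\wt\Gamma$. If $\tr u$ is continuous, so is $\tr\tilde u$.
\end{prop}

\begin{proof}
We start with a connectedness principle. Suppose that a Sobolev map on a connected surface, or its trace on a connected part of the boundary, takes values almost everywhere in a countable union of uniformly separated sets. Then it takes values in only one of them. To see this, compose with a Lipschitz function equal to $1$ on one of the sets and to $0$ on the others. A $\{0,1\}$--valued function is constant if it lies in $W^{1,2}$ of a connected surface, or in the trace space $W^{1/2,2}$ of an interval \cite[Proposition 1]{Bre02}.

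\emph{Uniqueness.} Let $\tilde u,\tilde u'$ be Sobolev lifts of $u\circ p$ on a connected open set. For some $\sigma\in G$ the Sobolev function $d(\tilde u',\sigma\tilde u)$ vanishes on a set of positive measure. By \eqref{eq:discrete} its values lie in $\{0\}\cup[r_0,\infty)$, so it vanishes almost everywhere.

\emph{Traces.} The statement about $\Gamma$ is the principle applied to the components of $\wt\Gamma$. If $\tr u$ maps an arc into $B(x,r_0/4)$, apply the principle to the balls $B(y,r_0/4)$ with $y\in\pi^{-1}(x)$. On each lift of the arc, $\tr\tilde u$ then stays in one of these balls, where $\pi$ is an isometry. This gives continuity.

\emph{Existence.} By uniqueness and the monodromy theorem, it suffices to lift a Sobolev map $u$ defined on the square $[0,1]^2$. Choose a representative with an upper gradient $\rho\in L^2$. Call a horizontal or vertical line \emph{good} if $\rho^2$ is integrable on it. Almost all lines are good, and $u$ is absolutely continuous on each good line.

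We claim that $u|_{\partial R}$ is contractible for every rectangle $R$ bounded by good lines. Let $\varepsilon=r_0^2/32$, and divide the square into $n$ horizontal and $n$ vertical strips of width $1/n$. For large $n$, the integral of $\rho^2$ over each strip is at most $\varepsilon$. So each strip contains a line on which $\int\rho^2\le n\varepsilon$. For large $n$ the four lines bounding $R$ obey the same bound. All these lines cut $R$ into rectangles with sides of length at most $2/n$. By the Cauchy--Schwarz inequality, the image of each side has length at most $\sqrt{2\varepsilon}=r_0/4$. Lemma~\ref{lem:small} now proves the claim.

Lift $u$ along one good vertical line. Starting from there, lift it along all good horizontal lines. Starting from one of those, lift it along all good vertical lines. By the claim, these lifts agree wherever two good lines cross. The resulting map $\tilde u$ is defined almost everywhere. It is measurable, being continuous in each variable on a product of sets of full measure. On good lines it is absolutely continuous with speed at most $\rho$. Hence each function $d(y,\tilde u)$ lies in $W^{1,2}$ with gradient at most $\sqrt2\rho$.
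\end{proof}

\section{The type and the relative $1$--homotopy class}\label{sec:type}

Let $N$ be a connected surface. Let $u\colon N\to X$ be continuous or locally Sobolev, with boundary values in $\Gamma$, and let $\tilde u$ be a continuous or Sobolev lift, accordingly. By uniqueness of lifts there is a homomorphism $\theta\colon\pi_1(N)\to G$ with
\[
\tilde u\circ\gamma=\theta(\gamma)\circ\tilde u\qquad\text{for }\gamma\in\pi_1(N).
\]
For a component $C$ of $\partial\wt N$, let $b(C)$ be the component of $\wt\Gamma$ into which $C$ is mapped. Then $b(\gamma C)=\theta(\gamma)b(C)$. Replacing $\tilde u$ by $\sigma\tilde u$ turns $(\theta,b)$ into $(\sigma\theta\sigma^{-1},\sigma b)$.

\begin{defn}
The \emph{type} of $u$ is the $G$--orbit of $(\theta,b)$.
\end{defn}

Thus two maps have the same type if and only if they have lifts with the same pair $(\theta,b)$. This relation is preserved under precomposition with diffeomorphisms. For continuous $u$, the homomorphism $\theta$ is the one induced on fundamental groups. A continuous lift of a continuous Sobolev map is Sobolev, so the type of such a map is unambiguous.

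\begin{lem}\label{lem:local}
Let $U\subset N$ be open and connected. Maps of the same type have restrictions to $U$ of the same type. The converse holds if $\pi_1(U)\to\pi_1(N)$ is onto and $U$ meets every component of $\partial N$.
\end{lem}

\begin{proof}
Lift the inclusion to $\iota\colon\wt U\to\wt N$. The lifts of $u|_U$ are exactly the maps $\tilde u\circ\iota$. Their pairs are obtained by composing $\theta$ and $b$ with the maps $\pi_1(U)\to\pi_1(N)$ and $\pi_0(\partial\wt U)\to\pi_0(\partial\wt N)$ induced by $\iota$. This gives the first statement. Under the additional hypotheses the first of these maps is onto. The image of the second is then invariant under $\pi_1(N)$ and meets every orbit, so the second is onto as well. This gives the converse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:type}(ii)]
By (S3), $v$ is Sobolev and its trace has values in $\Gamma$. It is enough to show that every subsequence has a further subsequence with the type of $v$.

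The lifts $\tilde v_n$ have bounded energy on each compact subset of $\wt M$. Fix a coordinate disc $B\subset\wt M$. By (S4) there are $y_n\in\wt X$ such that $\int_Bd^2(y_n,\tilde v_n)$ is bounded. Since $(v_n)$ is bounded in $L^2$, the sequence $\pi(y_n)$ is bounded. Composing $\tilde v_n$ with deck transformations, we may therefore assume that $(y_n)$ is bounded. Apply (S3) on a compact exhaustion of $\wt M$. Along a subsequence, $\tilde v_n$ converges almost everywhere to a lift $\tilde v$ of $v$, and the traces converge almost everywhere on $\partial\wt M$.

Let $(\theta_n,b_n)$ and $(\theta,b)$ be the pairs of these lifts. For $\gamma\in\pi_1(M)$ and almost every $z$,
\[
d\big(\theta_n(\gamma)\tilde v(z),\theta(\gamma)\tilde v(z)\big)\le d\big(\tilde v(z),\tilde v_n(z)\big)+d\big(\tilde v_n(\gamma z),\tilde v(\gamma z)\big)\longrightarrow0.
\]
By \eqref{eq:discrete}, $\theta_n(\gamma)=\theta(\gamma)$ for large $n$. Likewise, for each component $C$ of $\partial\wt M$, uniform separation gives $b_n(C)=b(C)$ for large $n$. The group $\pi_1(M)$ is finitely generated and has finitely many orbits on the components of $\partial\wt M$. Hence $(\theta_n,b_n)=(\theta,b)$ for large $n$.
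\end{proof}

We next compare the type with homotopy. Let $M$ be connected and triangulated, and let $\wt M^1\subset\wt M$ be the preimage of $M^1$. Call a continuous map $\varrho\colon M^1\to X$ with $\varrho|_{\partial M}\in[\Gamma]$ \emph{liftable} if $\varrho\circ p$ has a continuous lift $\wt M^1\to\wt X$. Since $\wt M^1$ is connected, such a map has a type, defined as above.

\begin{lem}\label{lem:homotopy}
Two liftable maps $\varrho_0,\varrho_1$ are homotopic relative to $\Gamma$ if and only if they have the same type and induce the same orientation on $\Gamma$. If $\pi_2(X)=0$, the same holds for continuous maps $M\to X$ with boundary values in $[\Gamma]$.
\end{lem}

\begin{proof}
A homotopy relative to $\Gamma$ preserves the orientation. It lifts to a homotopy along which, by continuity, $\theta$ and $b$ do not change.

Conversely, choose lifts $\tilde\varrho_0,\tilde\varrho_1$ with the same pair $(\theta,b)$. We join them by a $\theta$--equivariant homotopy. Let $C$ be a component of $\partial\wt M$. Parametrize $C$ by $\R$ so that $[0,1]$ goes once around $p(C)$ in the positive direction and $s\mapsto s+1$ corresponds to a generator $\gamma$ of the stabilizer of $C$. Choose a covering map $q\colon\R\to b(C)$ such that $\pi\circ q$ has period $1$ and goes once around a component of $\Gamma$ per period, in the common orientation. Then on $C$ we have $\tilde\varrho_i=q\circ f_i$, where $f_i$ is continuous and non-decreasing and $f_i(s+1)=f_i(s)+1$. Since $f_0$ is onto, equivariance of $\tilde\varrho_0$ gives $\theta(\gamma)q(x)=q(x+1)$ for all $x$. Therefore
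\[
q\circ\big((1-t)f_0+tf_1\big),\qquad 0\le t\le1,
\]
is a $\gamma$--equivariant homotopy on $C$. It projects to a homotopy of weakly monotone parametrizations. Do this for one $C$ in each orbit, and extend equivariantly to $\partial\wt M$.

The group $\pi_1(M)$ permutes the cells of $\wt M$ freely, and $\wt X$ is simply connected. So we can extend the homotopy, one orbit at a time, over the remaining vertices and then over the remaining edges. If the two maps are defined on $M$ and $\pi_2(\wt X)=\pi_2(X)=0$, we can continue over the $2$--cells. The equivariant homotopy descends to the one we want.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:type}(i)]
We may treat the components of $M$ separately. Choose a representative of $\tilde u$ with an upper gradient $\rho\in L^2_\loc$. The trace of $\tilde u$ is continuous by Proposition~\ref{prop:lift}. Lift the family $\Phi_\xi$ to $\wt M$, starting from the identity. The lifted maps commute with $\pi_1(M)$ and preserve each boundary component.

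Let $B\subset\R^m$ be a small ball around $0$. For each edge $e\not\subset\partial\wt M$, the map $(z,\xi)\mapsto\Phi_\xi(z)$ is a submersion from $e\times B$ to $\wt M$; at endpoints on the boundary this holds because $e$ is transverse to $\partial\wt M$. For each boundary vertex $z$, the map $\xi\mapsto\Phi_\xi(z)$ is a submersion from $B$ to $\partial\wt M$. By Fubini's theorem in submersion coordinates, almost every $\xi\in B$ has the following properties. The function $\rho^2$ is integrable on each of these edges $\Phi_\xi(e)$. The edges meet a prescribed null set in a set of length zero. At the images of the boundary vertices, $\tilde u$ equals its continuous trace.

For such $\xi$, the map $\tilde u\circ\Phi_\xi|_{\wt M^1}$, with the trace used on the boundary, is continuous. It is $\theta$--equivariant and has the same boundary data $b$ as $\tilde u$. So $u\circ\Phi_\xi|_{M^1}$ has a continuous liftable representative, with the type and orientation of $u$. The map $\varphi|_{M^1}$ is liftable and has the type of $\varphi$. Now apply Lemma~\ref{lem:homotopy}.
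\end{proof}

From now on we also write $u\sim_1v$ for two maps in $\Lambda(M,\Gamma,X)$ with the same type and orientation.

\begin{rmrk}
The other main result of \cite{SW22}, Theorem 1.2 there, follows as well. We have just seen that the class of $u$ on a generic skeleton is determined by type and orientation, whatever the triangulation and the family $\Phi$. By (S3), the maps with traces in $\Gamma$ and energy at most $L$ form a compact subset of $L^2$. On this set the type is locally constant, hence constant on all balls of some fixed radius.
\end{rmrk}

\section{Short curves and the homotopic Douglas condition}\label{sec:douglas}

For the rest of the article $M$ is connected, and we abbreviate $\Lambda=\Lambda(M,\Gamma,X)$ and $a^*=a^*(M,\varphi,X)$. We call $u\in\Lambda$ \emph{collared} if, in some smooth collar coordinates $(s,t)\in\partial M\times[0,t_0)$, it has the form $u(s,t)=c(s)$ with $c$ Lipschitz. If $M$ is closed, this condition is empty.

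\begin{lem}\label{lem:collar}
Let $u\in\Lambda$, let $g$ be a Riemannian metric, and let $\varepsilon>0$. There is a collared $v\in\Lambda$ with $v\sim_1u$, $\Area(v)\le\Area(u)+\varepsilon$ and $E(v,g)\le E(u,g)+\varepsilon$.
\end{lem}

\begin{proof}
The following construction is carried out near each boundary component. Identify a collar with $S\times[0,1)$, where $S=\R/\Z$, and use its flat metric, which is comparable to $g$. Choose a representative of $u$ with an upper gradient $\rho\in L^2$, and let $c\colon S\to\Gamma$ be the continuous trace. For large $n$ put $r=1/n$ and $e_n=\int_{S\times[0,2r]}\rho^2$, so that $e_n\to0$. By Fubini's theorem there are $\tau\in(r,2r)$ and equally spaced points $s_j=s_0+jr$, $j\in\Z/n\Z$, such that $u(s_j,0)=c(s_j)$ and
\[
r\int_{S\times\{\tau\}}\rho^2\le e_n,\qquad r\sum_j\int_{\{s_j\}\times[0,\tau]}\rho^2\le e_n.
\]
Let $l_j$ be the length of $c|_{[s_j,s_{j+1}]}$. Since $c$ is continuous and has finite length, $\sum_jl_j^2\le\ell(c)\max_jl_j\to0$. Let $c_n$ be obtained from $c$ by reparametrizing each $c|_{[s_j,s_{j+1}]}$ with constant speed.

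Put $u_n=u$ outside $S\times[0,\tau)$, and
\[
u_n(s,t)=c_n(s)\ \text{ for }t\le\tau/2,\qquad u_n(s_j,t)=u(s_j,2t-\tau)\ \text{ for }\tau/2\le t\le\tau.
\]
The energy of $u_n$ on $S\times[0,\tau/2]$ is at most $\sum_jl_j^2$. On the boundary of each remaining rectangle $Q_j=[s_j,s_{j+1}]\times[\tau/2,\tau]$ we have defined a closed curve $\kappa_j$ of class $W^{1,2}$. Adding the contributions of the bottom, top and vertical sides gives
\[
\sum_j r\int_{\partial Q_j}|\kappa_j'|^2\le\sum_jl_j^2+e_n+4e_n\longrightarrow0.
\]
In particular $\ell(\kappa_j)\le l_0$ for all $j$ when $n$ is large. The rectangles are uniformly biLipschitz to a disc of radius $r$. Hence Theorem~\ref{thm:fill} extends $\kappa_j$ over $Q_j$ with energy at most a fixed multiple of $r\int_{\partial Q_j}|\kappa_j'|^2$.

By (S2) we obtain collared maps $u_n\in\Lambda$, inducing the same orientation as $u$. They differ from $u$ only on shrinking collars, on which their energy, and therefore their area, tends to zero. So they satisfy the two inequalities for large $n$. They converge to $u$ almost everywhere, and thus in $L^2$ by (S3). Theorem~\ref{thm:type}(ii) gives $u_n\sim_1u$ for large $n$.
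\end{proof}

\begin{prop}\label{prop:short}
Let $A<a^*$ and $\varepsilon>0$. There is $\delta>0$ such that the following holds for every collared $u\in\Lambda$ with $u\sim_1\varphi$ and $\Area(u)\le A$.
\begin{enumerate}
\item[(i)] Every regular loop $\alpha$ with $\ell(u|_\alpha)<\delta$ is contractible in $M$.
\item[(ii)] If $\beta$ is a regular crosscut with $\ell(u|_\beta)<\delta$, then its endpoints are joined by an arc $J\subset\partial M$ such that $\ell(u|_J)<\varepsilon$ and $\beta\cup J$ is contractible in $M$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $0<\delta_0\le l_0$ with $A+2C\delta_0^2<a^*$. We first prove (i) with $\delta_0$ in place of $\delta$. Suppose that $\alpha$ is a regular essential loop with $\ell(u|_\alpha)<\delta_0$. Form $M^*$ by cutting along $\alpha$ and capping. Define $v$ to be $u$ on $M\setminus\alpha$, and on each of the two caps let it be the filling of $u|_\alpha$ from Theorem~\ref{thm:fill}. Then $v\in\Lambda(M^*,\Gamma,X)$ and
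\[
\Area(v)\le A+2C\delta_0^2<a^*.
\]

Each component $N$ of $M^*$ is obtained from a component $U$ of $M\setminus\alpha$ by adding one or two closed discs. Thus $U$ contains $\partial N$, and $\pi_1(U)\to\pi_1(N)$ is onto. By Lemma~\ref{lem:local}, $\varphi|_U$ has the type of $u|_U=v|_U$. The homomorphism $\theta$ of $v|_U$ factors through $\pi_1(N)$, so it kills the loops parallel to $\alpha$. Therefore $\varphi\circ\alpha$ is contractible, and $\varphi$ extends over the caps to give a primary reduction $(M^*,\varphi^*)$. The maps $v$ and $\varphi^*$ have the same type on $U$, hence on $N$ by Lemma~\ref{lem:local}. They also induce the same orientation on $\Gamma$. So $v\sim_1\varphi^*$, which contradicts $\Area(v)<a^*$.

For (ii) we may assume that $\varepsilon\le\delta_0/3$. Choose $\delta\le\varepsilon$ such that any two points of $\Gamma$ at distance less than $\delta$ are joined by a subarc of $\Gamma$ shorter than $\varepsilon$. Since $\tr u\in[\Gamma]$, the endpoints of $\beta$ lie on one boundary component, and one of the two arcs $J$ between them has $\ell(u|_J)<\varepsilon$. Push $J$ to a small height in the collar, shorten the two ends of $\beta$ accordingly, and round off the two corners. This gives a loop $\alpha$ homotopic to $\beta\cup J$. In the collar, $u$ is Lipschitz and independent of the height. Hence $\alpha$ is regular, and we can arrange that $\ell(u|_\alpha)<\delta+2\varepsilon\le\delta_0$. By the first part, $\alpha$ is contractible.
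\end{proof}

\section{Existence and regularity of minimizers}\label{sec:solution}

\begin{prop}\label{prop:compact}
Let $u_n\in\Lambda$ satisfy $u_n\sim_1\varphi$, and let $g_n$ be Riemannian metrics on $M$. Suppose that
\[
A_0:=\limsup_n\Area(u_n)<a^*\qquad\text{and}\qquad E_0:=\limsup_nE(u_n,g_n)<\infty.
\]
Then there are $u\in\Lambda$ and a Riemannian metric $g$ with $u\sim_1\varphi$, $\Area(u)\le A_0$ and $E(u,g)\le E_0$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:collar} we may assume that the $u_n$ are collared. Discarding finitely many terms, we may also assume that their areas are at most some $A<a^*$.

\emph{The conformal structures.} By Proposition~\ref{prop:short}, the images under $u_n$ of regular essential loops and crosscuts have lengths bounded below, uniformly in $n$. By \eqref{eq:length-area}, the bands in $(M,g_n)$ with essential cross-sections then have bounded length. So alternative (a) of Lemma~\ref{lem:mumford} holds along a subsequence. Let $h$ be the limit metric and put $v_n=u_n\circ\psi_n$. Conformal invariance of the energy gives
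\[
\limsup_nE(v_n,h)\le E_0.
\]
The conclusions of Proposition~\ref{prop:short} are invariant under diffeomorphisms of $M$, so they hold for $v_n$.

If $M$ is a disc, fix three distinct points $z_i\in\partial M$ and three distinct points $x_i\in\Gamma$. Composing $\psi_n$ with a conformal or anticonformal automorphism of $(M,h)$, we arrange that $v_n(z_i)=x_i$. This does not change $E(v_n,h)$.

\emph{The traces.} We show that the traces of the $v_n$ are equicontinuous. Let $z\in\partial M$ and $\varepsilon>0$, and take $\delta$ from Proposition~\ref{prop:short}. Choose a conformal chart which maps a small neighbourhood of $z$ onto the closed unit half-disc, and $z$ to the origin. The half-annulus with radii $r$ and $1$ is a band of length $\frac1\pi\log\frac1r$. By \eqref{eq:length-area} there is $r>0$ such that each $v_n$ has a regular semicircle $\beta$, of radius greater than $r$, with $\ell(v_n|_\beta)<\delta$.

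The arc $J$ given by Proposition~\ref{prop:short}(ii) must be the diameter of this semicircle. Otherwise $\beta\cup J$ is homotopic to a boundary component, which is not contractible unless $M$ is a disc. If $M$ is a disc, we may assume that the chart contains at most one of the points $z_i$ and that $\varepsilon$ is smaller than the distances between the points $x_i$. The arc complementary to the diameter then contains two of the $z_i$, so its image is longer than $\varepsilon$. In all cases, therefore, $\tr v_n$ oscillates by less than $\varepsilon$ on $[-r,r]$. This proves equicontinuity.

\emph{The limit.} By (S3) and the Arzel\`a--Ascoli theorem, a subsequence of $(v_n)$ converges in $L^2$ to a Sobolev map $v$, and the traces converge uniformly. (For $k=0$ we use here that $X$ is compact.) Hence $v\in\Lambda$, with $\Area(v)\le A_0$ and $E(v,h)\le E_0$. For large $m$ the maps $v_m$ and $v$ induce the same orientation on $\Gamma$, and by Theorem~\ref{thm:type}(ii) they have the same type. Fix one such $m$ and put $u=v\circ\psi_m^{-1}$ and $g=(\psi_m^{-1})^*h$. Then
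\[
u\sim_1v_m\circ\psi_m^{-1}=u_m\sim_1\varphi,
\]
and $(u,g)$ has the same area and energy as $(v,h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) By \eqref{eq:douglas}, $a(M,\varphi,X)$ is finite and smaller than $a^*$. Take a minimizing sequence $(u_n)$. Theorem~\ref{thm:morrey}(i) provides metrics $g_n$ for which $E(u_n,g_n)$ is bounded. Proposition~\ref{prop:compact} then shows that $a(M,\varphi,X)$ is attained.

Now minimize $E(u,g)$ over all pairs in which $u\sim_1\varphi$ attains $a(M,\varphi,X)$ and $g$ is any Riemannian metric. By Proposition~\ref{prop:compact} again, there is a minimizing pair $(u,g)$. In particular $g$ minimizes $E(u,\cdot)$, so $u$ is infinitesimally isotropic by Theorem~\ref{thm:morrey}(ii). Isotropy depends only on the conformal class of $g$. Thus uniformization lets us take $g$ of constant curvature with geodesic boundary.

(ii) Let $u$ and $g$ be as in (i). Every point of $M$ is the centre of a small conformal coordinate disc or half-disc $\Omega$ such that $u|_\Omega$ has continuous trace. Indeed, by (S1) and the continuity of $\tr u$, almost every small radius will do. Let $\Omega'\subset\Omega$ be a Lipschitz domain, and let $w\in W^{1,2}(\Omega',X)$ have the same trace as $u|_{\Omega'}$. Replacing $u$ by $w$ on $\Omega'$ gives a map in $\Lambda$ with the same trace as $u$. It has the type of $u$, by Lemma~\ref{lem:local} with $U=M\setminus\overline\Omega$. Minimality of $u$ and Theorem~\ref{thm:morrey}(iii) therefore give
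\[
E(u|_{\Omega'},g)\le\tfrac4\pi\Area(u|_{\Omega'})\le\tfrac4\pi\Area(w)\le\tfrac4\pi E(w,g).
\]
By Theorem~\ref{thm:reg}, $u$ has a representative which is continuous on $\overline\Omega$ and locally H\"older continuous in the interior of $\Omega$. These representatives agree on overlaps and define $\bar u$.

(iii) The continuous maps $\bar u$ and $\varphi$ have the same type and induce the same orientation on $\Gamma$. If $\pi_2(X)=0$, they are homotopic relative to $\Gamma$ by Lemma~\ref{lem:homotopy}.
\end{proof}

\end{document}
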